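\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DT}{\operatorname{Del}}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Area}[1]{\mathcal{A}(#1)}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Stretch Factor of Long Paths in a Planar Poisson-Delaunay
Triangulation Lies Between 1.023 and 1.088}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Add two points $s,t$ to a planar Poisson point process of intensity $n$, and
consider the shortest path between them in the Delaunay triangulation. We prove
that its length exceeds $1.023\|s-t\|$, except with probability exponentially
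small in $\sqrt n$. The lower bound of Chenavier and Devillers was
$1+2.47\cdot10^{-11}$. We also show that the stretch factor concentrates
exponentially around a constant $\rho$, and that
$\rho\le\sqrt{35/(3\pi^2)}\simeq1.087$. The best earlier upper bound was about
$1.16$, and published simulations give $\rho\simeq1.04$. The proofs need no
computer.
\end{abstract}

\section{Introduction}

Let $\chi\subset\R^2$ be a locally finite set in general position. Two points of
$\chi$ are joined in the Delaunay triangulation $\DT(\chi)$ when they lie on the
boundary of an open disk containing no point of $\chi$. The stretch factor of
$s,t\in\chi$ is $\ell(SP_\chi)/\|s-t\|$, where $\ell(SP_\chi)$ is the Euclidean
length of a shortest path from $s$ to $t$ along the edges of $\DT(\chi)$.

The worst case is now almost known. Xia~\cite{Xia} bounded the stretch factor by
$1.998$, and Mo, Cheng and Ding~\cite{MCD} recently lowered this to $1.5949$,
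while Xia and Zhang~\cite{XZ} have an example reaching $1.5932$.

The typical case is much less well understood. Take $X:=X_n\cup\{s,t\}$, where
$X_n$ is a Poisson point process of intensity $n$ in $\R^2$ and $s\ne t$ are
fixed, and let $n\to\infty$. The known upper bounds on the expected stretch
factor come from explicit paths. The Voronoi path of Baccelli, Tchoumatchenko
and Zuyev~\cite{BTZ} gives $4/\pi\simeq1.27$. The upper path of Chenavier and
Devillers~\cite{CD} gives $35/(3\pi^2)\simeq1.18$. The shortened Voronoi path of
Devillers and Noizet~\cite{DN} gives an integral whose numerical value is about
$1.16$. In the other direction, Hirsch, Neuh\"auser and Schmidt~\cite{HNS} showed
that the stretch factor stays away from $1$, without giving a constant. The main
theorem of~\cite{CD}, which we quote from the preprint version, is
\[
\Prob{\ell(SP_X)\le(1+2.47\cdot10^{-11})\|s-t\|}=O(n^{-1/2}).
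\]
To our knowledge, no lower bound above $1+10^{-8}$ has appeared. The simulations
in~\cite{CD} give the value $1.04$.

\paragraph{Contributions}
Our main theorem accounts for more than half of the excess over $1$ seen in these
simulations, and replaces the polynomial error probability by an exponential one.

\begin{Th}\label{th:lower}
Let $X:=X_n\cup\{s,t\}$, where $X_n$ is a Poisson point process of intensity
$n$. Then
\[
\Prob{\ell(SP_X)\le1.023\,\|s-t\|}=O\left(e^{-\sqrt n\,\|s-t\|/1000}\right).
\]
\end{Th}

The next result shows that an exponential estimate holds all the way up to a
sharp threshold, and that the order $\sqrt n$ of the exponent cannot be improved.

\begin{Th}\label{th:limit}
There is an absolute constant $\rho$ such that, for every $\delta>0$ and some
$c=c(\delta)>0$,
\[
\Prob{\left|\frac{\ell(SP_X)}{\|s-t\|}-\rho\right|>\delta}
=O\left(e^{-c\sqrt n\,\|s-t\|}\right).
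\]
For every $a>1$ there is $C=C(a)$ such that
$\Prob{\ell(SP_X)\le a\|s-t\|}\ge e^{-C\sqrt n\,\|s-t\|}$ for all large $n$.
\end{Th}

We then bound the threshold by the square root of the constant obtained from the
upper path.

\begin{Th}\label{th:upper}
The constant of Theorem~\ref{th:limit} satisfies $\rho^2\le\dfrac{35}{3\pi^2}$.
\end{Th}

Since the stretch factor is bounded, the three theorems give the following.

\begin{Cor}\label{cor:main}
The expected stretch factor converges, and
\[
1.023\;\le\;\lim_{n\to\infty}\Ex{\frac{\ell(SP_X)}{\|s-t\|}}=\rho
\;\le\;\frac1\pi\sqrt{\frac{35}{3}}\;<\;1.0873 .
\]
\end{Cor}

We do not determine the exact value of $\rho$.

Theorem~\ref{th:lower} is proved by a first moment count of paths, a classical
device in first-passage percolation~\cite{Kesten}. To apply it, we relax the
Delaunay condition so that successive edges become independent at very little
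cost. (A different relaxation is used by Irlbeck and M\"uller~\cite{IM} to count
Delaunay paths in hyperbolic space.) The proof of Theorem~\ref{th:upper}
constructs no path. It adapts an area argument from Finsler geometry, based on
the cyclic order of the gradients of distance functions. That argument is due to
Burago and Ivanov~\cite{BI} and Ivanov~\cite{Ivanov}, and Cossarini~\cite{Cos}
gave discrete versions of it. We have not seen it applied to this problem.
Theorem~\ref{th:limit} uses standard methods. The existence of a limit by
subadditivity is known when $s$ and $t$ are not added to the process (see
\cite{Aldous,HNS}), and the block argument follows the pattern of those
in~\cite{Kesten}.

\paragraph{Outline}
Section~\ref{s:prelim} fixes the notation and states the results that we quote.
Theorems~\ref{th:limit}, \ref{th:upper} and~\ref{th:lower} are proved in
Sections~\ref{s:limit}, \ref{s:upper} and~\ref{s:lower} respectively.
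Section~\ref{s:lower} can be read directly after Section~\ref{s:prelim}. Two
integrals are evaluated in the Appendix.

\section{Preliminaries}\label{s:prelim}

\paragraph{Notation}
By scaling and invariance under rigid motions, we may work with intensity $1$
and put
\[
s=(0,0),\qquad t=(k,0),\qquad X=X_1\cup\{s,t\},\qquad L_k:=\ell(SP_X).
\]
Here $k$ is the quantity $\sqrt n\,\|s-t\|$ of the introduction, and the stretch
factor is $L_k/k$. We use the following conventions.
\begin{itemize}
\item The coordinates of $p\in\R^2$ are $x_p$ and $y_p$, and $p_{1:m}$ stands for
$(p_1,\dots,p_m)$.
\item $B(z,r)$ is the open disk with center $z$ and radius $r$, and $\Area{B}$ is
the area of a set $B$.
\item $\Delta(p_{1:3})$ is the triangle with vertices $p_1,p_2,p_3$, and $\sigma$
is arc length on the unit circle $\mathbb S$.
\end{itemize}

\paragraph{Paths}
For $\chi\in\{X_1,X\}$ and $u,v\in\chi$, let $d_\chi(u,v)$ be the length of a
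shortest path from $u$ to $v$ in $\DT(\chi)$. Almost surely,
\begin{equation}\label{eq:spanner}
\|u-v\|\le d_\chi(u,v)\le2\|u-v\|\qquad\text{for all }u,v\in\chi .
\end{equation}
For finite sets this follows from Xia's bound $1.998$~\cite{Xia}. To extend it,
apply it to $\chi\cap B(0,r)$. The resulting path stays within distance
$2\|u-v\|$ of $u$. Since the Voronoi cells of $\chi$ are bounded, its edges belong
to $\DT(\chi)$ when $r$ is large.

\paragraph{Two integral formulas}
The Slivnyak-Mecke formula states that, for measurable $f\ge0$,
\[
\Ex{\sum_{p_1,\dots,p_m\in X_1\text{ distinct}}f(p_{1:m},X_1)}
=\int_{(\R^2)^m}\Ex{f(p_{1:m},X_1\cup\{p_1,\dots,p_m\})}\,dp_{1:m}.
\]
The Blaschke-Petkantschin formula states that, under the substitution
$p_i=z+ru_i$ with $z\in\R^2$, $r>0$ and $u_{1:3}\in\mathbb S^3$, we have
$dp_{1:3}=2\Area{\Delta(u_{1:3})}\,r^3\,dz\,dr\,\sigma(du_{1:3})$. Both can be
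found in~\cite{SW}.

\section{Limit of the Stretch Factor}\label{s:limit}

\subsection{Regular points}

For $x\in\R^2$, let $\bar x$ be the point of $X_1$ nearest to $x$, and put
$D(x,y):=d_{X_1}(\bar x,\bar y)$. This function satisfies the triangle
inequality, is integrable by~\eqref{eq:spanner}, and has a law depending only on
$\|x-y\|$. The process $X_1$ is ergodic under translations. Kingman's subadditive
ergodic theorem~\cite{Kingman} therefore gives a constant $\rho\in[1,2]$ such
that $D(0,(m,0))/m\to\rho$ almost surely along the integers. Moving $y$ by at most
$1$ changes $D(x,y)$ by a quantity of bounded mean. Hence, for fixed $x,y$,
\begin{equation}\label{eq:kingman}
D(Rx,Ry)/R\longrightarrow\rho\|x-y\|\quad\text{in probability as }R\to\infty .
\end{equation}

Let $R>0$ and $0<\eps\le1/20$. We call $z\in\R^2$ \emph{regular} for $\chi$ if
\begin{itemize}
\item[(R1)] every point of $B(z,10R)$ is at distance less than $\eps R$ from
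$\chi$, and
\item[(R2)] $\bigl|d_\chi(u,v)-\rho\|u-v\|\bigr|\le\eps R$ for all
$u,v\in\chi\cap B(z,3R)$.
\end{itemize}

\begin{Le}\label{lem:regular}
\begin{enumerate}
\item[(a)] Under (R1), all edges and triangles of $\DT(\chi)$ meeting $B(z,9R)$
have diameter less than $2\eps R$.
\item[(b)] Whether $z$ is regular depends only on $\chi\cap B(z,11R)$.
\item[(c)] For fixed $\eps$, the probability that $z$ is regular for $X_1$ tends
to $1$ as $R\to\infty$.
\end{enumerate}
\end{Le}

\begin{proof}
Under (R1), an empty disk whose closure meets $B(z,9R)$ has radius less than
$\eps R$. Otherwise it would contain an empty disk of radius $\eps R$ centered in
$B(z,10R)$. This gives (a), and shows that the edges meeting $B(z,9R)$ are
determined by $\chi\cap B(z,10R)$. By~\eqref{eq:spanner}, a shortest path between
two vertices in $B(z,3R)$ stays in $B(z,9R)$. This gives (b).

For (c), take $z=0$, $\delta=\eps/20$, and a finite $\delta$-net $\mathcal N$ of
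$B(0,10)$. By~\eqref{eq:kingman}, with probability tending to $1$, all
$x,y\in R\mathcal N$ satisfy $\|x-\bar x\|<\delta R$ and
$\bigl|D(x,y)-\rho\|x-y\|\bigr|\le\delta R$. Then (R1) holds. Given
$u,v\in X_1\cap B(0,3R)$, choose $x,y\in R\mathcal N$ within $\delta R$ of them.
By~\eqref{eq:spanner}, $d_{X_1}(u,\bar x)$ and $d_{X_1}(v,\bar y)$ are at most
$4\delta R$. The error in (R2) is thus at most $(8+1+4)\delta R<\eps R$.
\end{proof}

\subsection{Concentration}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
Fix $\eps\le1/20$. By Lemma~\ref{lem:regular}, we can fix $R$ so that the
probability $p$ that a given point is not regular for $X_1$ satisfies
$2^6p^{\eps/23}\le e^{-1}$. Let $k$ be large and put
$J:=\{j\in\Z:12\le j\le k/R-12\}$.

Call a sequence of integers $(i_j)_{j\in J}$ \emph{admissible} if
$\sum_{j\in J}|i_j-i_{j-1}|\le3k/R$, where $i_{11}:=0$. There are at most
$2^{5k/R}$ admissible sequences. Given one, put $z_j:=(jR,i_jR)$. The disks
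$B(z_j,11R)$ avoid $s$ and $t$, so regularity of $z_j$ for $X$ and for $X_1$
coincide. These disks are disjoint when $j$ runs over a residue class modulo $23$.
We take a union bound over the sequence and over the set of irregular indices.
Outside an event of probability at most
\[
2^{6k/R}p^{\eps k/(23R)}\le e^{-k/R},
\]
every admissible sequence has fewer than $\eps k/R$ irregular points $z_j$. Assume
from now on that this is the case.

\emph{Lower estimate.} View $SP_X$ as a curve, let $w_j$ be its first point with
abscissa $jR$, and put $i_j:=\lfloor y_{w_j}/R\rfloor$ for $j\in J$. This sequence
is admissible because $L_k\le2k$. Suppose that $z_j$ is regular. Let $w'$ be the
first point of the curve after $w_j$ at distance $R$ from $w_j$. It comes no later
than $w_{j+1}$. By Lemma~\ref{lem:regular}(a), the points $w_j$ and $w'$ are within
$2\eps R$, along an edge, of vertices $u,v\in B(z_j,3R)$. By (R2), the part of the
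curve from $w_j$ to $w'$ has length at least
\[
d_X(u,v)-4\eps R\ge\rho(R-4\eps R)-5\eps R\ge(\rho-13\eps)R .
\]
Summing over the regular indices gives $L_k\ge(\rho-15\eps)k-O(R)$.

\emph{Upper estimate.} Take $i_j=0$ for all $j$, and let $u_j$ be the point of $X$
nearest to $(jR,0)$. If $z_j$ is regular, then $u_j$ and $u_{j+1}$ are within
$\eps R$ of $(jR,0)$ and $((j+1)R,0)$, so $d_X(u_j,u_{j+1})\le(\rho+5\eps)R$.
Remove the corresponding intervals $[jR,(j+1)R]$ from $[0,k]$. The remaining
intervals have length at least $R$ each, and at most $\eps k+O(R)$ in total.
By~\eqref{eq:spanner}, each can be crossed at a cost of at most three times its
length. Hence $L_k\le(\rho+8\eps)k+O(R)$. As $\eps$ is arbitrary, the first
assertion follows.

For the second assertion, let $k\ge1$, $m:=\lceil k\rceil$ and
$r:=\min(\frac1{10},\frac{a-1}4)$. Consider the event that each disk
$B((jk/m,0),r)$, $1\le j<m$, contains exactly one point of $X_1$, and that the rest
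of $[-2,k+2]\times[-2,2]$ contains none. Its probability is
$(\pi r^2)^{m-1}e^{-4(k+4)}$. On this event, these points form with $s$ and $t$ a
chain in which consecutive points have an empty diametral disk. So
$L_k\le k+2rm\le ak$.
\end{proof}

\section{Upper Bound on the Shortest Path}\label{s:upper}

In this section we work in $\DT(X_1)$ and write $d$ for $d_{X_1}$. The idea is to
consider the distances to many remote sources. On a large scale, their gradients
describe a circle of radius $\rho$. Inside one triangle, they describe a polygon
confined to a hexagon. Stokes' formula shows that the two enclosed areas agree on
average.

\subsection{The hexagon of a triangle}

For a triangle $T$, define
\[
H_T:=\{g\in\R^2:\ |g\cdot(u-v)|\le\|u-v\|\text{ for all vertices }u,v\text{ of }T\}.
\]
This is a centrally symmetric hexagon circumscribed about the unit circle. Its
exterior angles are the angles $\alpha_1,\alpha_2,\alpha_3$ of $T$, each taken
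twice. Therefore
\begin{equation}\label{eq:hexagon}
\Area{H_T}=2\sum_{i=1}^3\tan\frac{\alpha_i}2,\qquad
\Area{H_T}\ge\pi,\qquad
\|g\|\le\tfrac12\Area{H_T}\quad\text{for }g\in H_T .
\end{equation}
The last inequality holds because $H_T$ contains a rhombus with half-diagonals
$\|g\|$ and $1$. For almost every $x\in\R^2$, let $A(x):=\Area{H_T}$, where $T$ is
the Delaunay triangle containing $x$.

\begin{Le}\label{lem:mean}
For every $x$, we have $\Ex{A(x)}=\dfrac{35}{3\pi}$.
\end{Le}

\begin{proof}
Apply the two integral formulas of Section~\ref{s:prelim}. The centers $z$ such
that $x\in z+r\Delta(u_{1:3})$ form a set of area $r^2\Area{\Delta(u_{1:3})}$, so
\[
\Ex{A(x)}=\frac16\int_0^\infty e^{-\pi r^2}r^5\,dr
\int_{\mathbb S^3}2\Area{\Delta(u_{1:3})}^2\,\Area{H_{\Delta(u_{1:3})}}\,\sigma(du_{1:3}).
\]
The first integral equals $\pi^{-3}$. In terms of the angles of the triangle,
$\Area{\Delta(u_{1:3})}=2\prod_i\sin\alpha_i$, and $\sigma(du_{1:3})$ becomes
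$16\pi\,d\alpha_1d\alpha_2$ on the simplex $\alpha_1+\alpha_2+\alpha_3=\pi$.
By~\eqref{eq:hexagon}, symmetry and~\eqref{eq:angles},
\[
\Ex{A(x)}=\frac{128}{\pi^2}\int_0^\pi\!\!\int_0^{\pi-\alpha}
\tan\frac\alpha2\,\sin^2\alpha\,\sin^2\beta\,\sin^2(\alpha+\beta)\,d\beta\,d\alpha
=\frac{128}{\pi^2}\cdot\frac{35\pi}{384}=\frac{35}{3\pi}.\qedhere
\]
\end{proof}

\subsection{Gradients of distance functions}

Fix an integer $N\ge4$ and put
$\omega_i:=(\cos\frac{2\pi i}N,\sin\frac{2\pi i}N)$ for $i\in\Z/N\Z$. Let $z_i$ be
the point of $X_1$ nearest to $2R\omega_i$. Define $f_i(u):=d(z_i,u)$ for
$u\in X_1$, and extend $f_i$ affinely to each Delaunay triangle. For every edge
$[u,v]$ we have $|f_i(u)-f_i(v)|\le\|u-v\|$. Hence the gradient of $f_i$ on a
triangle $T$ belongs to $H_T$.

\begin{Le}\label{lem:winding}
There is $\eps_N>0$ with the following property. If $\eps\le\eps_N$ and the origin
is regular, then on every Delaunay triangle $T$ meeting $B(0,R)$,
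\[
\frac12\sum_{i\in\Z/N\Z}\det(\nabla f_i,\nabla f_{i+1})\le\Area{H_T}.
\]
\end{Le}

\begin{proof}
\emph{Step 1: shortest paths avoid the other sources.} Let $\Lambda_i$ be the ray
$z_i+\R_+\omega_i$. Let $u$ be a vertex of $T$, so that $u\in B(0,3R/2)$, and let
$P$ be a shortest path from $z_i$ to $u$. By (R2), every vertex $w\in B(0,3R)$ of
$P$ satisfies
\[
\|z_i-w\|+\|w-u\|\le\|z_i-u\|+3\eps R,
\]
and so lies within $O(\sqrt\eps R)$ of the segment $[z_i,u]$. The edges meeting
$B(0,3R)$ are shorter than $2\eps R$. Thus, for small $\eps$, the path cannot leave
$B(0,3R)$, and it stays within $O(\sqrt\eps R)$ of the convex hull of
$B(0,3R/2)\cup\{2R\omega_i\}$. For $j\ne i$, this convex hull is at distance at
least $c_NR$ from $\{\tau\omega_j:\tau\ge2R\}$, where $c_N>0$ depends only on $N$.
So, if $\eps_N$ is small enough, $P$ misses every $\Lambda_j$ with $j\ne i$, and
the rays are pairwise disjoint.

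\emph{Step 2: no alternation.} Fix two vertices $u\neq v$ of $T$, and put
$\delta_i:=f_i(u)-f_i(v)$. We claim that there are no indices $i,j,i',j'$, in this
cyclic order, such that
\[
\min(\delta_i,\delta_{i'})>\max(\delta_j,\delta_{j'}).
\]
Suppose there are. Take shortest paths $P_i,P_{i'}$ from $z_i,z_{i'}$ to $v$, and
$P_j,P_{j'}$ from $z_j,z_{j'}$ to $u$. The curves
$\Lambda_i\cup P_i\cup P_{i'}\cup\Lambda_{i'}$ and
$\Lambda_j\cup P_j\cup P_{j'}\cup\Lambda_{j'}$ go to infinity in alternating
directions, so they meet by the Jordan curve theorem. By Step~1, two of the paths
meet, say $P_i$ and $P_j$. Since the triangulation is a plane graph, they share a
vertex $w$. Then
\[
f_i(u)+f_j(v)\le d(z_i,w)+d(w,u)+d(z_j,w)+d(w,v)=f_i(v)+f_j(u).
\]
This says $\delta_i\le\delta_j$, a contradiction.

\emph{Step 3: the enclosed area.} Let $\Pi$ be the closed polygonal line whose
successive vertices are the gradients $g_i\in H_T$ of the $f_i$ on $T$. The
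left-hand side of the lemma is the signed area of $\Pi$, that is, the integral of
its winding number. We have $g_i\cdot(u-v)=\delta_i$. By Step~2, if $c$ is not one
of the $\delta_i$, the line $\{g:g\cdot(u-v)=c\}$ crosses either no side of $\Pi$,
or exactly two sides in opposite directions. The winding number therefore belongs
to $\{-1,0,1\}$ almost everywhere. It vanishes outside the convex set $H_T$, and
the lemma follows.
\end{proof}

\subsection{Wrap-up}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Let $\eps\le\eps_N$ and assume that the origin is regular. On $B:=B(0,R)$, put
\[
F_i(x):=\rho\|x-2R\omega_i\|,\qquad \psi(x):=1-\|x\|/R .
\]
By (R1), (R2) and Lemma~\ref{lem:regular}(a), we have $|f_i-F_i|\le7\eps R$ on $B$.
Since $\psi$ vanishes on $\partial B$, integration by parts gives
$\int_B\psi\det(\nabla a,\nabla b)=-\int_Ba\det(\nabla\psi,\nabla b)$ for Lipschitz
functions $a,b$. We apply this to both terms on the right of
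\[
\det(\nabla f_i,\nabla f_{i+1})-\det(\nabla F_i,\nabla F_{i+1})
=\det(\nabla(f_i-F_i),\nabla f_{i+1})-\det(\nabla(f_{i+1}-F_{i+1}),\nabla F_i).
\]
Using $\|\nabla\psi\|=1/R$, $\|\nabla F_i\|\le2$ and~\eqref{eq:hexagon}, we obtain
\[
\left|\int_B\psi\bigl(\det(\nabla f_i,\nabla f_{i+1})-\det(\nabla F_i,\nabla F_{i+1})\bigr)\right|
\le7\eps\int_B\bigl(\|\nabla f_{i+1}\|+\|\nabla F_i\|\bigr)\le14\eps\int_BA .
\]

For $x\in B$, the vectors $\nabla F_i(x)$ go once counterclockwise around the circle
of radius $\rho$, with angular gaps $O(1/N)$ uniformly in $x$. Hence
$\frac12\sum_i\det(\nabla F_i,\nabla F_{i+1})\ge\pi_N\rho^2$, where $\pi_N$ depends
only on $N$ and tends to $\pi$. By Lemma~\ref{lem:winding}, whenever the origin is
regular,
\[
\pi_N\rho^2\int_B\psi\le\int_B\psi A+7N\eps\int_BA .
\]
The left-hand side is deterministic and the right-hand side is always nonnegative.
We take expectations, using Lemma~\ref{lem:mean} and $\int_B\psi=\Area B/3$:
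\[
\Prob{0\text{ is regular}}\,\pi_N\rho^2\le\frac{35}{3\pi}\,(1+21N\eps).
\]
Let $R\to\infty$, then $\eps\to0$, then $N\to\infty$. This gives
$\pi\rho^2\le35/(3\pi)$.
\end{proof}

\section{Lower Bound on the Shortest Path}\label{s:lower}

The proof of Theorem~\ref{th:lower} has three steps.
\begin{enumerate}
\item We relax the Delaunay condition for a segment to an event that depends only
on the vertical strip spanned by the segment, and we bound its probability
(Lemma~\ref{lem:strip}).
\item We give each path an exponential weight that is large when the path is almost
straight. Cutting paths into blocks with disjoint strips, we show that their total
weight has bounded expectation (Proposition~\ref{prop:weight}).
\item We conclude by Markov's inequality.
\end{enumerate}

\subsection{Probability of an edge}

Let $p,q\in\R^2$ with $x_p<x_q$, and put $S(p,q):=(x_p,x_q)\times\R$. Let
$\mathcal E(p,q)$ be the event that some open disk $B$ with $p,q\in\partial B$
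satisfies $B\cap S(p,q)\cap X_1=\varnothing$. This event depends only on
$X_1\cap S(p,q)$. For a vector $v$ with $x_v>0$, and for $g>0$, put
\[
g(v):=\sqrt{x_v\|v\|},\qquad
\phi(g):=\Prob{\sqrt{\xi^+\xi^-}\ge\tfrac\pi8g^2},
\]
where $\xi^+,\xi^-$ are independent exponential variables with mean $1$.

\begin{Le}\label{lem:strip}
We have $\Prob{\mathcal E(p,q)}\le\phi(g(q-p))$.
\end{Le}

\begin{proof}
Put $v:=q-p$. For a disk $B$ with $p,q\in\partial B$, let $B^+$ and $B^-$ be the
parts of $B\cap S(p,q)$ above and below $[p,q]$. The vertical line through
$p+\theta v$, $0<\theta<1$, cuts them in segments of lengths $a^+(\theta)$ and
$a^-(\theta)$. By the intersecting chords theorem,
$a^+(\theta)a^-(\theta)=\theta(1-\theta)\|v\|^2$. The Cauchy-Schwarz inequality
then gives, whatever the disk $B$,
\begin{equation}\label{eq:chords}
\sqrt{\Area{B^+}\Area{B^-}}\ge x_v\int_0^1\sqrt{a^+(\theta)a^-(\theta)}\,d\theta
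=\frac\pi8\,x_v\|v\| .
\end{equation}

As $B$ varies, the sets $B^+$ are nested and their area runs continuously over
$(0,\infty)$. So the supremum $\xi^+$ of $\Area{B^+}$ over the disks such that
$B^+\cap X_1=\varnothing$ is exponential with mean $1$. The same holds for the
analogous variable $\xi^-$. The two are independent, since they depend on opposite
sides of $[p,q]$. On $\mathcal E(p,q)$, some disk has $\Area{B^+}\le\xi^+$ and
$\Area{B^-}\le\xi^-$, and we conclude by~\eqref{eq:chords}.
\end{proof}

\subsection{Total weight of paths}

Fix $\lambda:=19.5$ and $\mu:=0.45$. The \emph{weight} of a vector $v$ is
\[
w(v):=\exp\bigl(-\lambda(\|v\|-x_v)+\mu x_v\bigr).
\]
The weight $w(P)$ of a path $P$ is the product of the weights of its steps. If $P$
has horizontal displacement $x$, then $w(P)=\exp(-\lambda(\ell(P)-x)+\mu x)$.

\begin{Le}\label{lem:step}
We have $I:=\displaystyle\int_{\{x_v>0\}}\phi(g(v))\,w(v)\,dv<0.99$.
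\end{Le}

\begin{proof}
By symmetry, it is enough to integrate over $y_v>0$ and double the result. Write
$\|v\|=ge^\tau$ and $x_v=ge^{-\tau}$ with $g,\tau>0$, and put $\zeta:=\sinh\tau$.
Then
\[
g(v)=g,\qquad \|v\|-x_v=2g\zeta,\qquad x_v\le g,\qquad y_v=2g\sqrt{\zeta\cosh\tau}.
\]
The area element is
\[
dv=\frac{\|v\|}{y_v}\,2g\,dg\,d\tau
=g\,\frac{\cosh\tau+\zeta}{\sqrt\zeta\,(\cosh\tau)^{3/2}}\,dg\,d\zeta
\le g\,\frac{1+\zeta}{\sqrt\zeta}\,dg\,d\zeta .
\]
Consequently,
\begin{align*}
I&\le2\int_0^\infty\phi(g)e^{\mu g}g\int_0^\infty
\frac{1+\zeta}{\sqrt\zeta}\,e^{-2\lambda g\zeta}\,d\zeta\,dg\\
&=\sqrt{\frac{2\pi}\lambda}\int_0^\infty\phi(g)e^{\mu g}
\left(g^{1/2}+\frac{g^{-1/2}}{4\lambda}\right)dg .
\end{align*}
By~\eqref{eq:numerics}, this is less than $0.568\,(1.705+2.87/78)<0.99$.
\end{proof}

A vertex of a path is a \emph{record} if its abscissa is strictly larger than those
of all earlier vertices. The first vertex counts as a record. Consider the
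self-avoiding paths in $\DT(X)$ that start at $s$, have all their other vertices in
$X_1$, and end at a record. Let $W$ be the sum of their weights, the trivial path
being included with weight $1$.

\begin{Prop}\label{prop:weight}
For every $k>0$, we have $\Ex W\le1000$.
\end{Prop}

\begin{proof}
Cut a path at its records. Each resulting \emph{block} has the form
$(p,q_1,\dots,q_j,q)$ with $j\ge0$, where $x_{q_i}\le x_p<x_q$ for all $i$. Put
$q_0:=p$, and let $p'$ be the point of the last segment $[q_j,q]$ with abscissa
$x_p$. Thus $p'=p$ when $j=0$.

Suppose that $[q_j,q]$ is a Delaunay edge, with empty disk $B$. The homothety with
center $q$ that sends $q_j$ to $p'$ maps $B$ into itself. Its image is an empty disk
with $p'$ and $q$ on its boundary, so $\mathcal E(p',q)$ holds. The strips $S(p',q)$
of different blocks are disjoint. For given positions of the vertices, these events
are therefore independent. The Slivnyak-Mecke formula, Lemma~\ref{lem:strip} and
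translation invariance give
\[
\Ex W\le\sum_{m\ge0}K^m,\qquad K:=\sum_{j\ge0}K_j ,
\]
where $m$ counts the blocks and
\[
K_j:=\int\phi(g(q-p'))\,w(q-q_j)\prod_{i=1}^jw(q_i-q_{i-1})\,dq_{1:j}\,dq .
\]
The integral is over the blocks with $j$ intermediate vertices and a fixed starting
point $p$. In particular, $K_0=I$.

Let $j\ge1$, and put $v:=q-p'$ and $b:=\|p'-q_j\|$. The horizontal displacement from
$p$ to $p'$ is zero, so the integrand equals
\[
\phi(g(v))\,w(v)\,e^{-\lambda b}\prod_{i=1}^je^{-\lambda\|q_i-q_{i-1}\|}.
\]
Fix $q_{1:j}$ and write $v=r(\cos\theta,\sin\theta)$, with $r>0$ and
$|\theta|<\pi/2$. Then $b$ depends only on $\theta$, and polar coordinates around
$q_j$ give $dq=(b+r)\,dr\,d\theta$. Moreover,
\[
(b+r)e^{-\lambda b}\le\max(r,1/\lambda)\,(1+\lambda b)e^{-\lambda b}\le\max(r,1/\lambda).
\]
Since $\phi\le1$ and $w(v)\le e^{\mu r}$, it follows that
\[
\int\phi(g(v))w(v)e^{-\lambda b}\,dq
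\le I+\pi e^{\mu/\lambda}\int_0^{1/\lambda}\left(\frac1\lambda-r\right)dr
\le I+\frac2{\lambda^2}.
\]
We now integrate over $q_j,\dots,q_1$. Each of $q_j,\dots,q_2$ contributes at most
$\int_{\R^2}e^{-\lambda\|u\|}du=2\pi/\lambda^2$. The point $q_1$ lies to the left of
$p$ and contributes $\pi/\lambda^2$. Summing over $j$ and using
Lemma~\ref{lem:step}, we get
\[
K\le I+\frac{\pi}{\lambda^2-2\pi}\left(I+\frac2{\lambda^2}\right)
<0.99+0.0085\cdot0.996<0.999 .\qedhere
\]
\end{proof}

\subsection{Wrap-up}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $k>1$ and $r:=k^{2/3}$. Let $\mathcal F$ be the event that all edges of $\DT(X)$
at $t$ have length at most $r$. If $\mathcal F$ fails, some empty disk of diameter
$r$ has $t$ on its boundary. Such a disk contains one of six fixed open sectors with
apex $t$, angle $\pi/3$ and radius $r/2$. Hence
$\Prob{\neg\mathcal F}\le6e^{-\pi r^2/24}$.

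Assume that $\mathcal F$ holds and that $L_k\le1.023k$. Then
\[
w(SP_X)\ge e^{(\mu-0.023\lambda)k}=e^{0.0015k}.
\]
Let $Z$ be the last record of $SP_X$ strictly before $t$. Its abscissa is at least
that of the vertex preceding $t$, so $x_Z\ge k-r$. The part of $SP_X$ from $Z$ to
$t$ therefore has weight at most $e^{\mu r}$. The part from $s$ to $Z$ is one of the
paths counted in $W$, whence $W\ge e^{0.0015k-\mu r}$. By Markov's inequality and
Proposition~\ref{prop:weight},
\[
\Prob{L_k\le1.023k}\le1000\,e^{-0.0015k+0.45k^{2/3}}+6e^{-\pi k^{4/3}/24}
=O\left(e^{-k/1000}\right).\qedhere
\]
\end{proof}

\section{Conclusion}

The excess $\rho-1$ lies between $0.023$ and $0.0873$, and the simulated value
$0.040$ is within a factor $2.2$ of each bound. Determining $\rho$, or even proving
that it rounds to $1.04$, remains open.

Both of our arguments discard information. The lower bound counts all nearly
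straight paths, including those that have a shorter competitor with the same
endpoints. The upper bound allows the gradients to surround the whole hexagon of
every triangle, and so ignores the constraints imposed by the neighboring triangles.
We expect that narrowing the gap substantially will require treating several edges
or triangles together, probably with the help of a computer.

\appendix

\section{Integrals}

\paragraph{The integral in Lemma~\ref{lem:mean}}
From $2\sin\beta\sin(\alpha+\beta)=\cos\alpha-\cos(\alpha+2\beta)$, we get
\[
\int_0^{\pi-\alpha}\sin^2\beta\,\sin^2(\alpha+\beta)\,d\beta
=\frac18\Bigl((\pi-\alpha)(1+2\cos^2\alpha)+3\sin\alpha\cos\alpha\Bigr).
\]
We multiply by $\tan\frac\alpha2\sin^2\alpha=\sin\alpha\,(1-\cos\alpha)$ and integrate
over $[0,\pi]$. With $Q(c):=c-\frac12c^2+\frac23c^3-\frac12c^4$, an integration by
parts gives
\[
\int_0^\pi(\pi-\alpha)\sin\alpha\,(1-\cos\alpha)(1+2\cos^2\alpha)\,d\alpha
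=\int_0^\pi\bigl(Q(1)-Q(\cos\alpha)\bigr)\,d\alpha=\frac{53\pi}{48}.
\]
Also, $3\int_0^\pi\sin^2\alpha\cos\alpha\,(1-\cos\alpha)\,d\alpha=-3\pi/8$. Hence
\begin{equation}\label{eq:angles}
\int_0^\pi\!\!\int_0^{\pi-\alpha}
\tan\frac\alpha2\,\sin^2\alpha\,\sin^2\beta\,\sin^2(\alpha+\beta)\,d\beta\,d\alpha
=\frac18\left(\frac{53\pi}{48}-\frac{3\pi}8\right)=\frac{35\pi}{384}.
\end{equation}

\paragraph{The integrals in Lemma~\ref{lem:step}}
For $\nu>0$, the definition of $\phi$ gives
\[
\int_0^\infty\phi(g)g^{\nu-1}dg
=\frac1\nu\,\Ex{\Bigl(\tfrac8\pi\sqrt{\xi^+\xi^-}\Bigr)^{\nu/2}}
=\frac1\nu\left(\frac8\pi\right)^{\nu/2}\Gamma\left(1+\frac\nu4\right)^2 .
\]
Let $M_j$ be this value for $\nu=j+\frac12$. Then
$M_{j+4}=\frac4{\pi^2}(j+\frac12)(j+\frac92)M_j$. We use $(8/\pi)^{1/4}<1.26324$ and
the tabulated values
\[
\Gamma(\tfrac98)<0.94175,\quad\Gamma(\tfrac{11}8)<0.88892,\quad
\Gamma(\tfrac{13}8)<0.89658,\quad\Gamma(\tfrac{15}8)<0.95345 .
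\]
They give
\[
M_0<2.241,\quad M_1<1.062,\quad M_2<1.035,\quad M_3<1.334,\quad M_4<2.044 .
\]
Expanding $e^{\mu g}$, the two integrals that we need are
$\sum_{j\ge0}\mu^jM_{j+1}/j!$ and $\sum_{j\ge0}\mu^jM_j/j!$, with $\mu=0.45$. Their
first four terms sum to less than $1.694$ and $2.845$ respectively. In both series,
the ratio of the term of index $j+4$ to the term of index $j$ is at most
\[
\frac{4\mu^4}{\pi^2}\cdot\frac{(j+\frac32)(j+\frac{11}2)}{(j+1)(j+2)(j+3)(j+4)}
\le\frac{4\mu^4}{\pi^2}\cdot\frac{11}{32}<0.006 .
\]
Dividing the two partial sums by $0.994$, we obtain
\begin{equation}\label{eq:numerics}
\int_0^\infty\phi(g)e^{\mu g}g^{1/2}\,dg<1.705,\qquad
\int_0^\infty\phi(g)e^{\mu g}g^{-1/2}\,dg<2.87 .
\end{equation}

\end{document}
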